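\documentclass[aps,prd,notitlepage,nofootinbib]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}

\def\rmd{\mathrm{d}}
\def\ben{\begin{equation}}
\def\een{\end{equation}}
\def\p{\partial}
\def\grad{\operatorname{grad}}
\def\supp{\operatorname{supp}}
\def\id{\mathrm{id}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cA{\mathcal{A}}

\begin{document}
\title{Removing the gravitational magnetoelectric effect by periodic modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In a given chart, a spacetime acts on light as a dielectric whose magnetoelectric coupling is set by the mixed components of the metric. We prove that this coupling can be removed exactly and globally from any chart with spacelike slices and timelike threads, by a smooth change of coordinates that moves points arbitrarily little. If the original medium is stationary, the new one can be made periodic in time with any chosen period, and the two media then evolve the fields identically from one period to the next. The whole exterior of a subextremal rotating Kerr black hole, ergoregion included, also has such a periodic medium. In this case the period must be a multiple of $4\pi/\Omega_H$, where $\Omega_H$ is the angular velocity of the horizon. All large multiples occur, and every multiple occurs if $a\leq 4m/5$. Finally, every plane gravitational wave has a global chart without magnetoelectric effect.
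\end{abstract}

\maketitle

\section{Introduction}
A magnetoelectric medium is one in which the electric and magnetic responses are coupled,
\ben
D^i=\varepsilon^{ij}E_j+\alpha^{ij}H_j\,,\qquad B^i=\mu^{ij}H_j+\alpha^{ji}E_j\,.
\label{const}
\een
The vacuum Maxwell equations in a curved spacetime take this form, with $\alpha^{ij}$ determined by the metric components $g_{0i}$ \cite{p60}. Gibbons \& Werner \cite{gw19} showed by examples that this gravitational magnetoelectric effect depends on the chart: for Minkowski spacetime, Schwarzschild spacetime and plane waves, it vanishes in some charts and not in others. It is natural to ask how far this dependence goes. The question also matters for laboratory analogues, since different charts call for different materials \cite{sv18a,sv18b}.

Some cases are understood. Locally the effect can always be removed, for instance by Gaussian normal coordinates (see \cite{sv18b} for the Kerr case). For globally hyperbolic spacetimes it can be removed globally, by the orthogonal splitting of Bernal \& S\'anchez \cite{bs05}. However, such charts give no control of the time dependence of the medium. In the Kerr chart that follows the observers of zero angular momentum, for example, the permittivity grows quadratically with time. On the other hand, a chart adapted to a twisting Killing field always has $\alpha^{ij}\neq0$. In optics, Huidobro et al.\ \cite{h19,h21} found that a travelling-wave modulation of $\varepsilon$ and $\mu$ imitates a moving medium at long wavelengths. This has been extended to accelerated modulations \cite{bdc22} and to wire media \cite{y26}. Prud\^encio \& Silveirinha \cite{ps23} obtained an equivalence at all frequencies for uniformly moving crystals of constant refractive index.

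In this article, we show that the effect can be removed from {\it every} gravitational medium of positive energy density, exactly and globally, and that a stationary medium can be replaced in this way by a periodic one. No symmetry, field equation, compactness or global hyperbolicity is assumed. To our knowledge, this is new even for the Kerr metric outside its ergoregion. Including the ergoregion leads to a topological restriction on the period.

The proof uses rapid oscillations in the manner of Nash's corrugations \cite{n54} to exploit the drift effect of \cite{h19}, and then removes the remaining error with the Nash-Moser theorem \cite{h82}. The closest mathematical work concerns gradient flows on Riemannian manifolds \cite{kmp26,ag26}. In particular, Abdelgalil \& Georgiou \cite{ag26} factorize diffeomorphisms of a closed manifold into optimal transport maps by moving to a non-degenerate point and applying the Nash-Moser theorem there, and our last step follows the same strategy. Here, however, the flow must remain timelike and space may be non-compact, so we need a local, algebraic right inverse in place of their elliptic one.

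Section \ref{sec-medium} sets out the medium and the tools for modulating it, and section \ref{sec-effect} contains the general theorem. In section \ref{sec-applications} we apply it to the rotating frame, the Kerr spacetime and plane waves, before concluding in section \ref{sec-conclusion}. The Nash-Moser argument is given in Appendix \ref{appendix}.

We use the signature $(-,+,+,+)$, Latin indices for space, and units with $\varepsilon_0=\mu_0=1$. Metrics and charts are smooth. Angle brackets $\langle\cdot\rangle$ denote the mean over a phase $\xi\in\mathbb{R}/\mathbb{Z}$.

\section{Spacetime as a modulated medium}
\label{sec-medium}
\subsection{Constitutive relations and charts}
By a {\it chart} we mean an identification of spacetime with $\mathbb{R}\times S$, where $S$ is a connected 3-manifold without boundary. Its {\it slices} are $t=$ const and its {\it threads} are $x=$ const. Writing
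\ben
\rmd s^2=-g_{00}\left(-(\rmd t-a_i\rmd x^i)^2+\gamma_{ij}\rmd x^i\rmd x^j\right)\,,
\een
one has, in the zero weight formalism of \cite{gw19},
\ben
\varepsilon^{ij}=\mu^{ij}=\gamma^{ij}\,,\qquad \alpha^{ij}=e^{ijk}a_k\,,
\een
where $e^{ijk}$ is the alternating tensor of $\gamma_{ij}$. In the unit weight formalism all three are multiplied by $\sqrt{\det\gamma_{ij}}$. Thus, in either formalism, the effect vanishes precisely when $g_{0i}=0$.

We call a chart {\it admissible} if its threads are timelike and its slices are spacelike, that is, $g_{00}<0$ and $g^{00}<0$. Equivalently, $\gamma_{ij}$ is positive definite and $\gamma^{ij}a_ia_j<1$, which is the condition for the energy density $\frac12(E_iD^i+H_iB^i)$ to be positive definite. An admissible chart with $g_{0i}=0$ will be called {\it orthogonal}. For a stationary chart, changes of coordinates that preserve $\p_t$ alter $a_i$ only by a gradient and a relabelling of $S$. They cannot remove the effect if $\p_{[i}a_{j]}\neq0$.

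\subsection{Flows and averaging}
Fix an admissible chart and $T>0$, and consider the slab $M=[0,T]\times S$. Since only the conformal class matters, we scale the metric so that $g^{00}=-1$. Then $n=-\nabla t$ is the unit normal to the slices, and $n(t)=1$. If $Y$ is tangent to a slice, $n+Y$ is timelike precisely when $|Y|<1$. We write $\grad$ for the gradient within a slice. A function $\tau$ is {\it temporal} if it has timelike gradient and increases to the future. Its normal $n_\tau$ is scaled so that $n_\tau(t)=1$.

A {\it flow} is a timelike vector field $X$ on $M$ with $X(t)=1$, all of whose integral curves run from $t=0$ to $t=T$. We write these curves as $(t,\phi_t(x))$ with $\phi_0=\id$, and call $\phi_T$ the {\it return map}. If a flow is altered on a compact set, remaining timelike with $X(t)=1$, the result is again a flow.

\medskip\noindent{\bf Lemma 1.} {\it Let $X$ be a flow, and let $\Theta$ be a temporal function equal to $t$ outside a compact subset of the interior of $M$. Let $Z(p,\xi,\delta)$ be a smooth family of vector fields with $Z(\Theta)=1$, equal to $X/X(\Theta)$ for $p$ outside a compact set, such that
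\ben
\langle Z(p,\cdot,0)\rangle=X/X(\Theta)\,.
\label{mean}
\een
Then, as $\delta\to0$, the maps from $t=0$ to the level sets of $\Theta$ along $Z(p,\Theta(p)/\delta,\delta)$ converge in $C^\infty$ to those along $X$, uniformly in the level.}

\medskip\noindent{\it Proof.} Since $\p_t\Theta>0$, we may use $(\Theta,x)$ as coordinates on $M$. The curves then obey an equation $\rmd x/\rmd\Theta=F(\Theta,x,\Theta/\delta,\delta)$, with $F$ smooth and periodic in its third argument. Only a compact set of initial points is affected. By the first order averaging theorem \cite[ch.~2]{svm07}, the solutions converge uniformly to those of $\rmd x/\rmd\Theta=\langle F(\Theta,x,\cdot,0)\rangle$. The system for $x$ together with its derivatives with respect to the initial point, up to any order, has the same form. Its average is the corresponding system for $\langle F\rangle$, so these derivatives converge too. $\square$

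\subsection{Drift of a modulated slicing}
We now show that rippling the slices makes their normal curves drift, and that the drift can have any speed below that of light.

\medskip\noindent{\bf Lemma 2.} {\it Let $V=\sigma^2\grad\theta$ with $|V|<1$, where $\sigma\geq0$ and $\theta$ are smooth and compactly supported in the interior of $M$. Put $\Theta=t+\kappa\theta$, with $\kappa>0$ so small that $\Theta$ is temporal. There is a smooth $f(p,\xi)$, vanishing for $p\notin\supp\sigma$, such that
\ben
\tau_\delta=t+\delta f(p,\Theta/\delta)
\label{ripple}
\een
is temporal for small $\delta$. Its normal, scaled so that $Z(\Theta)=1$, has the form $Z(p,\Theta/\delta,\delta)$ with $Z$ smooth, and (\ref{mean}) holds for $X=n+V$.}

\medskip\noindent{\it Proof.} Put $c=n(\Theta)$, $z=\kappa\grad\theta$ and $w=c^2-|z|^2>0$, and define
\ben
u=-\frac{\nabla\Theta}{w}=\frac{cn-z}{w}\,,\qquad \nu=\frac nc-u\,,\qquad v=\frac{|z|}{c}\,.
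\een
Then $u(\Theta)=1$ and $\nu(\Theta)=0$, while $g(u,u)=-1/w$ and $g(\nu,\nu)=v^2/w$. Hence $u+\lambda\nu$ is timelike precisely when $|\lambda|v<1$. Substituting $V=\sigma^2z/\kappa$, we find
\ben
\frac{X}{X(\Theta)}=u+R\nu\,,\qquad R=1+\frac{\sigma^2w}{\kappa c+\sigma^2|z|^2}\,.
\een
As $X$ is timelike, there is a constant $\beta<1$ with $Rv<\beta$ on $\supp\sigma$. Choose a smooth $F(\xi)\geq-1$ with $\langle F\rangle=0$ that equals $-1$ on a fraction $\beta$ of its period, and let
\ben
\mathcal{R}(A)=\left\langle\frac{1}{1+AF}\right\rangle\geq\frac{\beta}{1-A}\,,\qquad 0\leq A<1\,.
\label{R}
\een
We have $\mathcal{R}(0)=1$, $\mathcal{R}'(0)=0$ and $\mathcal{R}''>0$, so $\sqrt{\mathcal{R}-1}$ is a diffeomorphism of $[0,1)$ onto $[0,\infty)$. Since $\sqrt{R-1}$ is a smooth positive multiple of $\sigma$, the equation $\mathcal{R}(A)=R$ defines a smooth function $A(p)$ that vanishes with $\sigma$. By (\ref{R}), $1-A\geq\beta/R>v$ on $\supp\sigma$. Now take
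\ben
f(p,\xi)=\frac{cA}{w}\int_0^\xi F(\xi')\,\rmd\xi'\,,\qquad\mbox{so that}\qquad -\nabla\tau_\delta=c\big((1+AF)u+\nu\big)+O(\delta)\,.
\een
The remainder is $\delta$ times a smooth function of $(p,\xi)$. Because $1+AF>v$, this vector is timelike and future directed for small $\delta$. Finally, $Z(p,\xi,0)=u+\nu/(1+AF)$ has mean $u+R\nu$. $\square$

\subsection{Exact corrections}
Averaging gives a return map only approximately, and we shall cancel the errors in regions reserved for this purpose. Fix an auxiliary complete Riemannian metric on $S$, with distance $d$, connection $\bar\nabla$ and exponential map $\exp$.

A {\it box} for a temporal function $\tau$ is a compact region $\cB\cong[t_1,t_2]\times\cD$ swept out by normal curves of $\tau$, with $\tau=t$ near the two end faces. Here $\cD\subset S$ is a compact domain with smooth boundary, whose points $y$ label the curves. The coordinates $(\tau,y)$ are orthogonal, and we assume that they extend slightly beyond $\cB$. Let $\gamma^{ij}(\tau,y)$ be the permittivity in these coordinates. We call the box {\it regular} if, for every $y\in\cD$, the values of
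\ben
W(\tau,y)=\left(\gamma^{ij},\bar\nabla_j\gamma^{ij}\right)\,,\qquad t_1<\tau<t_2\,,
\label{W}
\een
span the nine-dimensional space $\mathrm{Sym}^2T_yS\oplus T_yS$.

If $f$ is small, supported in $\cB$ and zero near the end faces, then $\cB$ is also a box for $\tau+f$. The new normal curve entering at $y$ leaves at a point $\Psi_f(y)$, in the old coordinates.

\medskip\noindent{\bf Lemma 3.} {\it (a) Given a box $[t_1,t_2]\times\cD'$ and a compact domain $\cD\subset\operatorname{int}\cD'$, there are arbitrarily $C^\infty$-small $f$, supported in the interior of the box, for which the normal curves of $\tau+f$ entering through $\cD$ form a regular box.

(b) If $\cB$ is regular, every diffeomorphism $\psi$ supported in $\cD$ and sufficiently $C^\infty$-close to the identity equals $\Psi_f$ for some $f$ as above. One can take $f\to0$ as $\psi\to\id$, and $\cB$ remains regular.}

\medskip\noindent The proof is in Appendix \ref{appendix}.

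\section{Removal of the gravitational magnetoelectric effect}
\label{sec-effect}
We can now state the main result. It applies to both spatial formalisms.

\medskip\noindent{\bf Theorem 1.} {\it Let $g$ be a metric on $\mathbb{R}\times S$ for which the chart $(t,x)$ is admissible. For any $T>0$ and any continuous tolerance $\ell:S\to(0,1]$, there is a diffeomorphism $\Phi:(\tau,y)\mapsto(t,x)$ of $\mathbb{R}\times S$ such that:
\begin{enumerate}
\item[(i)] the chart $(\tau,y)$ is orthogonal, so that $\alpha^{ij}=0$ everywhere;
\item[(ii)] $\Phi$ fixes every point of the slices $t\in T\mathbb{Z}$;
\item[(iii)] $d(x,y)<\ell(y)$ and $|t-\tau|<\ell(x)$.
\end{enumerate}
If $g$ is $T$-periodic in $t$, and in particular if it is stationary, then $\Phi$ can be chosen to commute with the time shift by $T$. The new permittivity and permeability are then $T$-periodic.}

\medskip\noindent{\it Proof.} Call a flow on $M$ {\it closed} if $\phi_T=\id$ and $d(\phi_t(x),x)<\ell(x)$ for all $t,x$. For example, $\p_t$ is closed. It suffices to find a temporal function $\tau$ on $M$, equal to $t$ near the boundary and with $|\tau-t|<\ell$, whose normal $n_\tau$ is a closed flow. Indeed, such functions on consecutive slabs join smoothly, and in the periodic case we may use the same $\tau-t$ on every slab. We then let $\Phi(\tau,y)$ be the point at time $\tau$ on the normal curve through $(0,y)$.

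We start from the pair $\tau=t$, $X=\p_t$, and modify it until $X=n_\tau$, keeping $X$ closed. Each modification has compact support and can be made to change $\tau$ and the integral curves arbitrarily little, so the strict inequalities involving $\ell$ are preserved. Choose a locally finite family of compact sets $S_j$ whose interiors cover $S$. Choose also locally finite families of compact domains $\cD_j\subset\operatorname{int}\cD_j'$, with $\cD_j$ containing the 3-neighbourhood of $S_j$.

\medskip\noindent{\it Step 1: the boundary.} Let $0\leq\chi_j(x)\leq1$ be supported in $\cD_j$ and equal to 1 on $S_j$. Let $0\leq b(t)\leq1$ equal 1 near $0$ and $T$, and vanish at distances greater than $\delta$ from them. Replace $X$ by $X+\chi_jb\,(n-X)$, which is timelike by convexity. The maps $\phi_t$ change by $O(\delta)$ in every $C^k$ norm.

To close the flow again, write the inverse of the new return map as $\exp\eta$, with $\eta$ a small, compactly supported vector field. Replace $\phi_t$ by $\phi_t\circ\exp(b_1(t)\eta)$, where $b_1$ rises from 0 to 1 within $(T/3,2T/3)$. This alters $X$ slightly, on a compact set in the middle third of the slab and within bounded distance of $\cD_j$. For small $\delta$ the result is timelike and closed. Doing this for each $j$ in turn, we obtain $X=n$ near both boundary slices.

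\medskip\noindent{\it Step 2: the boxes.} Choose disjoint closed intervals $I_j\subset(0,T/3)$, so near $0$ that the curves of $X$ starting from $\cD_j'$ sweep out a box $\cB_j'\cong I_j\times\cD_j'$ for $t$, with $X=n$ on a neighbourhood of it. For each $j$, perturb $\tau$ inside $\cB_j'$ by Lemma 3(a) to obtain a regular box $\cB_j\cong I_j\times\cD_j$. Set $X=n_\tau$ in $\cB'_j$, and close the flow as in Step 1.

If the perturbation is small, the interior of $\cB_j$ contains the closed 2-neighbourhood of $S_j$ in the slice at the midpoint of $I_j$. Since $\ell\leq1$, it follows that
\ben
\mbox{\it any curve of a closed flow that meets $[0,T]\times S_j$ passes through the interior of $\cB_j$.}
\label{cross}
\een
Let $U$ be the complement in $M$ of the boundary slices and all the $\cB_j'$. Then $\tau=t$ on $U$, and $Y=X-n_\tau$ has support in $U$, with $|Y|<1$.

\medskip\noindent{\it Step 3: decomposition.} Near a point $p_0\in\supp Y$, take spatial coordinates $x^i$ and a linear function $\theta_0$ of them with $\grad\theta_0=Y$ at $p_0$. Then $Y=\grad\theta_0+\sum_ib_i\grad x^i$ with $b_i(p_0)=0$, and so
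\ben
Y=\grad\theta_0+\sum_i(b_i+\kappa)\grad x^i+\kappa\grad(-x^1-x^2-x^3)\,.
\een
For small $\kappa>0$ and on a small neighbourhood of $p_0$, the five coefficients are positive and the norms of the five terms sum to less than 1. Now use a locally finite family of cut-offs $\chi\geq0$ subordinate to such neighbourhoods, with $\sum\chi^2\leq1$ and equality on $\supp Y$. This gives
\ben
X=n_\tau+\sum_lV_l\,,\qquad V_l=\sigma_l^2\grad\theta_l\,,\qquad \sum_l|V_l|<1\,.
\label{pieces}
\een
Here $\sigma_l\geq0$ and $\theta_l$ have compact support in $U$. The supports of the $\sigma_l$ are locally finite, and we may arrange that each lies in $[0,T]\times\operatorname{int}S_j$ for some $j$.

\medskip\noindent{\it Step 4: absorbing the terms.} We remove the terms in (\ref{pieces}) one at a time. At every stage $X$ will be closed and of the form (\ref{pieces}), the boxes $\cB_j$ will be regular, and $\tau=t$ near the supports of the remaining $\sigma_l$. Let $V_1$ be the first remaining term, and let $C\subset U\cap([0,T]\times S_j)$ be a compact neighbourhood of $\supp\sigma_1$.

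First we separate $V_1$ from the other terms. On $C$, choose a smooth function $s$ with $|V_1|<s<1-\sum_{l>1}|V_l|$. Take smooth functions $\zeta_1,\zeta_2$ of $(p,\xi)$ with values in $[0,1]$, supported in $0<\xi<s$ and $s<\xi<1$ respectively. By making them equal to 1 on most of these intervals, we ensure that
\ben
\langle\zeta_1^2\rangle>|V_1|\,,\qquad \langle\zeta_2^2\rangle>\sum_{l>1}|V_l|\,.
\label{share}
\een
Replace $\zeta_2$ by $1-\chi(1-\zeta_2)$, where $\chi$ is a cut-off supported in $\operatorname{int}C$ and equal to 1 near $\supp\sigma_1$. This only increases $\zeta_2$, and extends it by 1 outside $C$. The family
\ben
Z=n_\tau+\frac{\zeta_1^2}{\langle\zeta_1^2\rangle}V_1+\frac{\zeta_2^2}{\langle\zeta_2^2\rangle}\sum_{l>1}V_l
\een
has mean $X$. Putting $\xi=t/\delta$ gives a new flow, in which $\supp\sigma_1$ is disjoint from all the other $\supp\sigma_l$. By (\ref{share}), it again has the form (\ref{pieces}). By Lemma 1 with $\Theta=t$, its curves converge to those of $X$ and its return map converges to the identity in $C^\infty$. We close this flow as described below.

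Now $X=n+V_1$ and $\tau=t$ near $\supp\sigma_1$. There we replace $\tau$ by the function $\tau_\delta$ of Lemma 2, and $X$ by its normal. The term $V_1$ has then disappeared from (\ref{pieces}), and the others are untouched. By Lemma 1 with $\Theta=t+\kappa\theta_1$, the curves and the return map again converge as $\delta\to0$.

After each of these two operations, the flow is closed as follows. The new return map $e$ is the identity outside the compact set of initial points whose old curves meet $C$. By (\ref{cross}), for small $\delta$ the new curves from these points cross $\cB_j$, and they do so only once because $\tau$ increases along them. Let $P$ send an initial point to the label $y\in\cD_j$ at which its new curve enters $\cB_j$. Since $\Theta=t$ near the box, Lemma 1 shows that $P$ converges in $C^\infty$. Hence
\ben
\psi=P\circ e^{-1}\circ P^{-1}\,,
\een
extended by the identity, is supported in $\cD_j$ and tends to the identity. For small $\delta$, Lemma 3(b) realizes $\psi$ by a small change of $\tau$ in $\cB_j$, where we again set $X=n_\tau$. The curve starting at $x$ now leaves the box along the curve that previously started at $e^{-1}(x)$, and so it ends at $x$. Thus the flow is closed, and the box is still regular.

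Only finitely many terms belong to each $S_j$, and they cause changes only in $[0,T]\times S_j$ and $\cB_j$. Therefore $\tau$ and $X$ are modified finitely often on any compact set. Since each curve of a closed flow stays over a ball of radius 1, the curve through any given point also changes finitely often. The limit is a smooth temporal function, equal to $t$ near the boundary and with $|\tau-t|<\ell$, whose normal $n_\tau=X$ is a closed flow. $\square$

\medskip
Let us note two consequences. First, {\it a spacetime has a global orthogonal chart if and only if it has a global admissible chart.} So the existence of an orthogonal splitting, shown in \cite{bs05} under global hyperbolicity, holds under the weakest possible hypothesis.

Second, the displacement and induction of the unit weight formalism are the restrictions to a slice of the dual field tensor and the field tensor. By (ii), corresponding Maxwell fields in the two media therefore have {\it identical} $D^i$ and $B^i$ whenever $t\in T\mathbb{Z}$. For a stationary spacetime, evolution over one period in the modulated medium with $\alpha^{ij}=0$ is thus exactly evolution for time $T$ in the original magnetoelectric medium. This holds for all wavelengths and polarizations.

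The conclusions cannot be strengthened in the obvious ways. A twisting Killing field does not allow $\Phi$ to commute with all time shifts. Nor can $\Phi$ be arbitrarily close to the identity in $C^1$ where $g_{0i}\neq0$, since the transformed metric depends continuously on $\Phi$ and its first derivatives.

\section{Applications}
\label{sec-applications}
\subsection{Minkowski-Langevin}
In a frame rotating with angular speed $\omega$, flat spacetime has
\ben
a_i\rmd x^i=\frac{\rho^2\omega}{1-\rho^2\omega^2}\rmd\tilde\varphi
\een
in cylindrical coordinates \cite{gw19}. The chart is admissible inside the light cylinder, $\rho|\omega|<1$, and $a_i$ has non-zero curl. Returning to the inertial frame removes the effect, but the threads then circle the rotating platform. Theorem 1 gives instead, for any $T$, a $T$-periodic medium with $\alpha^{ij}=0$ whose threads stay as close as we please to fixed points of the platform. This medium reproduces all the optics of the rotating frame, including the Sagnac effect.

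\subsection{Kerr spacetime}
Consider a Kerr black hole with mass $m$ and spin parameter $0<a<m$. In Boyer-Lindquist coordinates,
\ben
\rmd s^2=-\frac{\Sigma\Delta}{\cA}\rmd t^2+\Sigma\left(\frac{\rmd r^2}{\Delta}+\rmd\vartheta^2\right)+\frac{\cA\sin^2\vartheta}{\Sigma}(\rmd\varphi-\omega\,\rmd t)^2\,,
\label{kerr}
\een
where
\ben
\Sigma=r^2+a^2\cos^2\vartheta\,,\quad \Delta=r^2-2mr+a^2=(r-r_+)(r-r_-)\,,\quad \cA=(r^2+a^2)^2-a^2\Delta\sin^2\vartheta\,,\quad \omega=\frac{2mar}{\cA}\,.
\een
On the horizon $r=r_+$, $\omega$ equals $\Omega_H=a/(2mr_+)$. This chart is admissible outside the ergoregion, where Theorem 1 applies with any period. For the whole exterior $r>r_+$, the situation is more rigid. Call a chart {\it $T$-periodic} if shifting its time coordinate by $T$ acts on spacetime as the isometry $t\mapsto t+T$.

\medskip\noindent{\bf Theorem 2.} {\it If the Kerr exterior has a $T$-periodic admissible chart, then
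\ben
T=\frac{4\pi k}{\Omega_H}\,,\qquad k=1,2,3,\dots
\label{period}
\een
Conversely, it has a $T$-periodic chart with $\alpha^{ij}=0$ for all sufficiently large $k$, and for every $k\geq1$ if $a\leq4m/5$.}

\medskip
To prove this, let $v$ be the velocity of a curve on the unit sphere of angles, relative to the rotation $\omega\p_\varphi$. Thus $|v|^2=\dot\vartheta^2+\sin^2\vartheta\,(\dot\varphi-\omega)^2$, where a dot is $\rmd/\rmd t$. Since $\cA\geq\Sigma^2\geq r^4$, the metric (\ref{kerr}) shows that timelike curves obey
\ben
|\dot r|<\Delta/r^2\,,\qquad |v|<\sqrt\Delta/r^2\,,
\label{necessary}
\een
and that a curve with $\dot r=0$ is timelike provided that
\ben
\cA|v|<r^2\sqrt\Delta\,.
\label{sufficient}
\een

\subsubsection{Restriction on the period}
The threads of a $T$-periodic admissible chart are timelike curves, each invariant under $t\mapsto t+T$. Parametrized by $t$, they define maps $\phi_t$ of $(r_+,\infty)\times S^2$ with $\phi_0=\phi_T=\id$. For each initial radius $r$, the angular part of $\phi_t$ is a loop $L_r$ of maps $S^2\to S^2$, based at the identity and continuous in $r$.

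By (\ref{necessary}), $|\dot r|<\min(1,(r-r_+)/r_+)$. So threads that start near the horizon, or near infinity, stay there for time $T$. In both limits $v\to0$ uniformly. Hence $L_r$ converges uniformly to the constant loop as $r\to\infty$, and to rotation through the angle $\Omega_Ht$ as $r\to r_+$. It follows that $\Omega_HT=2\pi N$ for an integer $N$, and that the loop of $N$ full rotations is contractible among continuous maps of $S^2$.

It is classical that this forces $N$ to be even, and we recall why. Form the $S^2$-bundle over $S^2$ with this loop as its clutching function. A contraction of the loop gives a map from the total space to $S^2$ of degree one on the fibres. Pull back the generator of $H^2(S^2;\mathbb{Z})$ by this map and by the bundle projection. The two classes have square zero and product $\pm1$, so they form a basis in which the intersection form is even. But for odd $N$ the total space is $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$, whose intersection form is odd. This proves (\ref{period}).

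\subsubsection{Existence for large periods}
By Theorem 1, we need only construct a $T$-periodic admissible chart. We have $\cA\geq r(r^3+a^2r+2ma^2)$, and hence $\omega\leq\Omega_H$. Using also $r^2+a^2=\Delta+2mr$, we find
\ben
0\leq(\Omega_H-\omega)\cA\leq\Omega_H(r^2+a^2)^2-2mar=\Omega_H\Delta\left(\Delta+4mr+\frac{4m^2r}{r-r_-}\right)\,.
\label{hawking}
\een
By (\ref{sufficient}), $\p_t+\Omega_H\p_\varphi$ is therefore timelike just outside the horizon. Moreover, $\p_t$ is timelike for $r>2m$, and $(r^2+a^2)\p_t+a\p_\varphi$ has squared norm $-\Delta\Sigma<0$ throughout the exterior. By convexity, there is a smooth function $\Omega(r)$ such that $\p_t+\Omega(r)\p_\varphi$ is timelike everywhere, with $\Omega=\Omega_H$ for $r\leq r_1$ and $\Omega=0$ for $r\geq r_2$, where $r_+<r_1<r_2$.

This differential rotation is not periodic, but we can make it so by means of Dirac's belt trick \cite{n42}. Put $\Omega_0=4\pi/T=\Omega_H/k$. Let $\mathbf{e}_3$ be the spin axis, and let $\mathbf{e}(s)$, $0\leq s\leq1$, be a smooth path of unit vectors equal to $-\mathbf{e}_3$ near $s=0$ and to $\mathbf{e}_3$ near $s=1$. For $\lambda=j+s$ with $j$ an integer, define
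\ben
R_\lambda(t)=\mathrm{Rot}\left(\mathbf{e}_3,(j+\tfrac12)\Omega_0t\right)\,\mathrm{Rot}\left(\mathbf{e}(s),\tfrac12\Omega_0t\right)\in SO(3)\,.
\label{belt}
\een
Both factors are $T$-periodic. For $\lambda$ near an integer $j$, the product is rotation about $\mathbf{e}_3$ at the rate $j\Omega_0$, so $R_\lambda$ is smooth in $\lambda$. Its angular velocity is
\ben
(j+\tfrac12)\Omega_0\,\mathbf{e}_3+\tfrac12\Omega_0\,\mathbf{e}'\,,\qquad|\mathbf{e}'|=1\,,
\label{angvel}
\een
which differs from $\lambda\Omega_0\mathbf{e}_3$ by at most $\Omega_0$.

Now keep the Boyer-Lindquist slices, and let the threads at radius $r$ rotate by $R_{\lambda(r)}(t)$ with $\lambda(r)=\Omega(r)/\Omega_0$. This chart is $T$-periodic. For $r\leq r_1$ and $r\geq r_2$, $\lambda$ is an integer and the threads are tangent to $\p_t+\Omega\p_\varphi$. On the compact shell in between, their tangents differ from this timelike field by $O(1/k)$, uniformly in $t$. So the chart is admissible for all large $k$.

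\subsubsection{The least period}
Finally, set $m=1$ and suppose that $a\leq4/5$. It is enough to treat $k=1$, since a chart with period $T$ also has period $kT$. We use (\ref{belt}) with $\Omega_0=\Omega_H$, but now let $\lambda(r)$ fall from 1 to 0 in a thin shell at $r=12/5$. Outside this shell the threads are tangent to $\p_t$, which is timelike. Inside it, $|v|\leq\Omega_H-\omega$. Within the shell, (\ref{angvel}) with $j=0$ gives $|v|\leq\max(\Omega_H-\omega,\omega)$. By (\ref{sufficient}) and continuity, it remains to check that
\ben
(\Omega_H-\omega)\cA<r^2\sqrt\Delta\quad\mbox{for } r_+<r\leq\tfrac{12}{5}\,,\qquad\quad \omega\cA<r^2\sqrt\Delta\quad\mbox{at } r=\tfrac{12}{5}\,.
\label{check}
\een
We have $\Omega_H\leq1/4$, $r_-\leq2/5$, $r_+\geq8/5$ and $\Delta\leq r^2-2r+16/25$. Thus $\Delta/r^2\leq5/18$ for $r_+<r\leq12/5$, and (\ref{hawking}) gives
\ben
\frac{(\Omega_H-\omega)\cA}{r^2\sqrt\Delta}\leq\frac14\sqrt{\frac5{18}}\left(r+2+\frac{16}{25r}+\frac{4}{r-2/5}\right)\leq\sqrt{\frac{605}{648}}<1\,.
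\een
Here we used that the bracket is convex, with values $22/3$ and $20/3$ at $r=8/5$ and $r=12/5$. At $r=12/5$ we also have $\omega\cA=2ar<4$, while $\Delta\geq24/25$ gives $r^2\sqrt\Delta>5$. This establishes (\ref{check}) and completes the proof of Theorem 2. $\square$

\subsection{Gravitational waves}
Our last example is the plane wave in Brinkmann coordinates,
\ben
\rmd s^2=2\,\rmd U\rmd V+h\,\rmd U^2+\delta_{IJ}\rmd X^I\rmd X^J\,,\qquad h=K_{IJ}(U)X^IX^J\,,
\een
on all of $\mathbb{R}^4$, with an arbitrary smooth profile $K_{IJ}$. The magnetoelectric effect vanishes in Baldwin-Jeffery-Rosen coordinates \cite{gw19}, but these break down at caustics. The splitting of \cite{bs05} is not available either, because focusing destroys global hyperbolicity \cite{p65}. Nevertheless, {\it every plane wave has a global chart with $\alpha^{ij}=0$.}

To see this, we adapt a time function of Hubeny, Rangamani \& Ross \cite{hrr04}. Choose a smooth $F(U)$ with $F'\geq3+\|K(U)\|$, and put
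\ben
t=F(U)+\arctan s\,,\qquad s=-V/q\,,\qquad q=1+|X|^2\,.
\een
Then
\ben
q(1+s^2)\,g(\nabla t,\nabla t)=-2F'+\frac{4s^2|X|^2-h}{q(1+s^2)}\leq-2F'+4+\|K\|<0\,,
\een
so the level sets of $t$ are spacelike. The vector field $\p_U-(1+h/2)\p_V$ has squared norm $-2$. Along each of its integral curves, $X^I$ is constant and $U$ takes every real value. Hence $t$ is strictly monotone along each curve and also takes every real value. Labelling the curves by their intersections with $U=0$ gives an admissible chart on $\mathbb{R}\times\mathbb{R}^3$, and Theorem 1 applies.

\section{Concluding remarks}
\label{sec-conclusion}
The chart dependence observed in \cite{gw19} is complete: no admissible chart has a magnetoelectric effect that survives all arbitrarily small displacements of its points. The twist of a stationary spacetime obstructs only a time-independent description with $\alpha^{ij}=0$, and it can always be traded for a periodic modulation of an impedance-matched dielectric. Around a Kerr black hole, the angular frequency $2\pi/T$ of this modulation must be $\Omega_H/(2k)$, where the factor of two comes from the fundamental group of the rotation group.

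These are existence results for ideal, dispersionless media. The construction uses short length and time scales, and gives no bounds on the modulated permittivity that are uniform near the horizon or at infinity. It would be useful to know how gentle the modulation can be made. We also leave open the least value of $k$ for $4m/5<a<m$, and the extremal case.

\appendix
\section{}
\label{appendix}
Here we prove Lemma 3. In the orthogonal coordinates of a box, the metric is conformal to $-\rmd\tau^2+\gamma_{ij}\rmd y^i\rmd y^j$. Suppose that $\tau$ is varied by $\dot f$, with a dot now denoting a first variation. The labels of the normal curves, regarded as functions on spacetime, then vary by some $\eta^i$ that vanishes on the entrance face. Linearizing $g(\nabla\tau,\nabla y^i)=0$ gives
\ben
\p_\tau\eta^i=\gamma^{ij}\p_j\dot f\,.
\label{lin}
\een

\subsection*{Existence of regular boxes}
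Choose times $t_1=\tau_0<\tau_1<\dots<\tau_{12}<t_2$, and non-zero bump functions $b_l\geq0$ supported in $(\tau_{l-1},\tau_l)$. Consider perturbations $f=\sum_{l=1}^{12}b_l(\tau)F_l(y)$, with $F_l$ supported in $\operatorname{int}\cD'$. They vanish near each $\tau_l$. At these times, therefore, the variation of the permittivity at fixed new coordinates is
\ben
\dot\gamma^{ij}=\gamma^{ik}\p_k\eta^j+\gamma^{jk}\p_k\eta^i-\eta^k\p_k\gamma^{ij}\,.
\label{vargamma}
\een
By (\ref{lin}), $F_l$ has no effect at the times before $\tau_l$. At $\tau_l$ it contributes $\eta^i=\bar\gamma^{ij}\p_jF_l$, where $\bar\gamma^{ij}=\int b_l\gamma^{ij}\rmd\tau$ is positive definite.

Fix $y\in\cD$ as the origin of local coordinates, and let $\gamma$ and $\bar\gamma$ denote the matrices with upper indices. If $F_l$ is locally a quadratic form with Hessian $Q$, then (\ref{vargamma}) at $(\tau_l,y)$ reads
\ben
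\dot\gamma=\gamma Q\bar\gamma+\bar\gamma Q\gamma\,.
\een
This map of symmetric matrices is invertible, since $\operatorname{tr}(Q\dot\gamma)=2\operatorname{tr}(Q\gamma Q\bar\gamma)>0$ for $Q\neq0$. If instead $F_l=(k_iy^i)^3/6$ locally, then $\dot\gamma^{ij}=0$ at the origin, and
\ben
\bar\nabla_j\dot\gamma^{ij}=\bar\gamma(k,k)\,\gamma^{ij}k_j+\gamma(k,k)\,\bar\gamma^{ij}k_j\,.
\een
This vector pairs positively with $k\neq0$, so no non-zero covector annihilates all such vectors, and they span $T_yS$. Thus $F_l$ can produce any variation of $W(\tau_l,y)$. By the triangular structure, the twelve functions $F_l$ can produce any variation of the $12\times9$ matrix with rows $W(\tau_l,y)$.

By compactness, a single finite-dimensional space of perturbations suffices for all $y$ in a neighbourhood of $\cD$. The map from perturbations to matrices is then a submersion near $f=0$, for each such $y$. The $12\times9$ matrices of rank at most 8 form a finite union of submanifolds of codimension at least 4, whereas $\cD$ has dimension 3. By the parametric transversality theorem, almost every small perturbation gives rank 9 throughout $\cD$. This proves part (a).

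\subsection*{Correction of the return map}
We use the following form of the Nash-Moser theorem \cite[Part III, Theorem 1.1.3]{h82}. If a smooth tame map between tame Fr\'echet spaces has a derivative with a smooth tame family of right inverses on an open set, then it is locally surjective there, with smooth tame local right inverses. We also use the facts that smooth functions or sections supported in a compact domain with smooth boundary form a tame space, and that differentiation, integration, pointwise smooth operations, and composition and inversion of diffeomorphisms are smooth tame \cite[Part II]{h82}.

By regularity and compactness, there is a bump function $b(\tau)\geq0$ supported in $(t_1,t_2)$ for which the Gram matrix
\ben
G(y)=\int b\,W\otimes W\,\rmd\tau
\een
is invertible on $\cD$. Take a closed interval $J\subset(t_1,t_2)$ containing $\supp b$ in its interior. By rounding edges, choose a compact domain $\mathcal{Q}$ with smooth boundary such that $J\times\cD\subset\mathcal{Q}\subset(t_1,t_2)\times\cD$. For small $f$ supported in $\mathcal{Q}$, write $\Psi_f=\exp\mathcal{V}(f)$. Then $\mathcal{V}$ maps a neighbourhood of zero in the tame space of such $f$ into the tame space of vector fields supported in $\cD$, and $\mathcal{V}(0)=0$.

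Let $\Phi_f$ be the orthogonal chart of $\tau+f$ on the box. It is obtained by integrating $\nabla(\tau+f)/g(\nabla(\tau+f),\nabla(\tau+f))$ from the entrance face. Differentiating this ordinary differential equation, and using interpolation and Gronwall's inequality, gives
\ben
\|\Phi_f\|_{C^k}\leq C_k\left(1+\|f\|_{C^{k+1}}\right)
\een
for $f$ small in $C^2$. By variation of constants, the derivative of $\Phi_f$ with respect to $f$ is built from $f$, $\dot f$ and $\Phi_f$ by the tame operations just listed. By induction the same holds for the higher derivatives. So $\Phi_f$ and $\mathcal{V}(f)$ are smooth tame in $f$.

Now work in the chart $\Phi_f$, and let $\gamma^{ij}$, $W$ and $G$ refer to this chart. For small $f$, $G$ is still invertible, and so the box is still regular. By (\ref{lin}), the variation of $\Psi_f$ is $-\rmd\Psi_f(L\dot f)$, where
\ben
(L\dot f)^i=\int\gamma^{ij}\p_j\dot f\,\rmd\tau=\bar\nabla_j\int\gamma^{ij}\dot f\,\rmd\tau-\int\dot f\,\bar\nabla_j\gamma^{ij}\,\rmd\tau\,.
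\label{L}
\een
Hence $\dot{\mathcal{V}}$ and $L\dot f$ are related by a pointwise invertible linear map, and it suffices to invert $L$. Given a vector field $\eta$ supported in $\cD$, put
\ben
\dot f=b\;W\cdot G^{-1}(0,-\eta)\,.
\label{inverse}
\een
Then $\int W\dot f\,\rmd\tau=(0,-\eta)$, and (\ref{L}) gives $L\dot f=\eta$. The function (\ref{inverse}) is supported in $\Phi_f(\supp b\times\cD)$, which lies in $\mathcal{Q}$ for small $f$. It is built from $f$ and $\eta$ by smooth tame operations. We have therefore found a smooth tame family of right inverses for the derivative of $\mathcal{V}$, and the Nash-Moser theorem gives part (b). $\square$

\begin{thebibliography}{99}
\bibitem{p60} J. Plebanski, Electromagnetic waves in gravitational fields, Phys. Rev. {\bf 118}, 1396 (1960).
\bibitem{gw19} G. W. Gibbons and M. C. Werner, The gravitational magnetoelectric effect, Universe {\bf 5}, 88 (2019).
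\bibitem{sv18a} S. Schuster and M. Visser, Bespoke analogue space-times: meta-material mimics, arXiv:1801.05549.
\bibitem{sv18b} S. Schuster and M. Visser, Electromagnetic analogue space-times, analytically and algebraically, arXiv:1808.07987.
\bibitem{bs05} A. N. Bernal and M. S\'anchez, Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes, Commun. Math. Phys. {\bf 257}, 43 (2005).
\bibitem{h19} P. A. Huidobro, E. Galiffi, S. Guenneau, R. V. Craster and J. B. Pendry, Fresnel drag in space-time modulated metamaterials, arXiv:1908.05883.
\bibitem{h21} P. A. Huidobro, M. G. Silveirinha, E. Galiffi and J. B. Pendry, Homogenisation theory of space-time metamaterials, arXiv:2009.10479.
\bibitem{bdc22} A. Bahrami, Z.-L. Deck-L\'eger and C. Caloz, Electrodynamics of accelerated-modulation space-time metamaterials, arXiv:2208.11506.
\bibitem{y26} A. B. Yakovlev, M. G. Silveirinha, A. Pal and M. H. Zadeh, Fresnel drag in the homogenization limit with space-time-modulated wire media, arXiv:2607.27362.
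\bibitem{ps23} F. R. Prud\^encio and M. G. Silveirinha, Replicating physical motion with Minkowskian isorefractive spacetime crystals, arXiv:2303.01565.
\bibitem{n54} J. Nash, $C^1$ isometric imbeddings, Ann. Math. {\bf 60}, 383 (1954).
\bibitem{h82} R. S. Hamilton, The inverse function theorem of Nash and Moser, Bull. Amer. Math. Soc. {\bf 7}, 65 (1982).
\bibitem{kmp26} B. Kazandjian, O. Mohsen and E. Pozzoli, The Lie algebra generated by gradient vector fields, arXiv:2607.26890.
\bibitem{ag26} M. Abdelgalil and T. T. Georgiou, A Ballantine-type factorization of diffeomorphisms, arXiv:2609.06180.
\bibitem{svm07} J. A. Sanders, F. Verhulst and J. Murdock, {\it Averaging Methods in Nonlinear Dynamical Systems}, 2nd ed. (Springer, New York, 2007).
\bibitem{n42} M. H. A. Newman, On a string problem of Dirac, J. London Math. Soc. {\bf 17}, 173 (1942).
\bibitem{p65} R. Penrose, A remarkable property of plane waves in general relativity, Rev. Mod. Phys. {\bf 37}, 215 (1965).
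\bibitem{hrr04} V. E. Hubeny, M. Rangamani and S. F. Ross, Causal inheritance in plane wave quotients, Phys. Rev. D {\bf 69}, 024007 (2004).
\end{thebibliography}

\end{document}
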